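# Exact angular momentum of multiply quantized vortices in the BCS-to-BEC evolution of chiral $p$-wave superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The angular momentum of a vortex with winding number $\kappa$ in a two-dimensional chiral $p$-wave superfluid is studied analytically, using the Bogoliubov-de Gennes equation with a prescribed pair potential. The relation $L_z=(\kappa+1)N/2$ has been found to hold in the BEC phase and to fail at weak coupling for $|\kappa|\ge2$. We prove that its breakdown does not occur at the topological transition. For a uniform pair amplitude, the relation is exact for every $\kappa$ and every system size up to the Moore-Read line $k_\mu\xi=1$, which lies inside the BCS phase. This threshold is sharp for each $\kappa\le-2$, and such a vortex has $|\kappa|$ exact zero energy states on the line. Beyond the line, a duality shows that the angular momentum deficits of the vortices $\kappa$ and $-\kappa$ differ in magnitude by $\frac12\lfloor\kappa^2/4\rfloor$. For giant vortices the deficit is $\kappa^3[(k_\mu\xi)^2-1]/64$ to leading order. We also treat soft cores, for which the relation again stays exact in a finite part of the BCS phase.

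## I. INTRODUCTION

Spinless fermions paired in the $k_x+ik_y$ channel form a superfluid in which each pair carries one unit of angular momentum. Its BCS and BEC regimes are separated by a topological transition at the chemical potential $\mu=0$ [1]. It is natural to ask how the net angular momentum responds to this transition when a vortex is present.

Mizushima and Machida [2] solved the Bogoliubov-de Gennes (BdG) and gap equations numerically. For winding numbers $-1\le\kappa\le3$, they observed that

$$L_z=\frac{\kappa+1}{2}N \tag{1}$$

holds approximately throughout the BCS-to-BEC evolution. The difference between the two sides is a conserved quantity [3], and it is determined by the spectral asymmetry of the BdG Hamiltonian [4–6]. Using this fact, Prem *et al.* [7] showed that multiply quantized $s$-wave vortices contain unpaired fermions at weak coupling. These reduce $L_z$ by an amount of order $(k_{\rm F}\xi)^2$, where $\xi$ is the coherence length.

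The closest work to ours is that of He and Nie [8], who treated chiral superfluids with a prescribed pair potential. They found numerically that Eq. (1) holds for all $\kappa$ in the BEC regime. In the BCS regime it survived for $\kappa=\pm1$ and failed for $|\kappa|\ge2$. These studies do not determine where the failure begins.

The BCS phase contains a second special point, $k_\mu\xi=1$, where $k_\mu=\sqrt{2M\mu}$. Gurarie and Radzihovsky [9] found that the Majorana wave function starts to oscillate there. The same condition defines the Moore-Read (MR) line of the integrable pairing model [10], on which the uniform mean-field Hamiltonian factorizes [11]. The bulk gap stays open on this line.

Here we show that the MR line is the exact threshold for Eq. (1), and we determine the deficit beyond it. Section II formulates the problem and fixes the sign of the deficit. Section III proves the absence of level crossings up to the MR line. Section IV treats the region beyond the line, and Sec. V gives conclusions. Auxiliary derivations are collected in the Appendices.

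## II. THEORETICAL FORMULATION

### A. Cylindrically symmetric system

We set $\hbar=1$ and consider fermions of mass $M$ at zero temperature, with a rigid wall at $r=R$. The BdG Hamiltonian [2] has diagonal elements $\pm[-\nabla^2/2M+V(r)-\mu]$ and off-diagonal element $(\Delta\mathcal P+\mathcal P\Delta)/2k_0$. Here $\mathcal P=-(\partial_x+i\partial_y)$ and $\Delta=\Delta(r)e^{i\kappa\theta}$. The trap $V$ is continuous. The amplitude $\Delta(r)\ge0$ is continuously differentiable and not identically zero. We define

$$a=\frac{\kappa+1}{2},\qquad \gamma(r)=\frac{M\Delta(r)}{k_0},\qquad k^2(r)=2M[\mu-V(r)].$$

The eigenfunctions have the form $(u\,e^{i\ell_+\theta},\,v\,e^{i\ell_-\theta})$ with $\ell_\pm=j\pm a$ and $j\in\mathbb Z+a$. In the channel $j$, the Hamiltonian multiplied by $2M$ has the quadratic form

$$H_j[u,v]=h_+[u]-h_-[v]+\int_0^R2\gamma\Big(vu'-uv'+\frac{2j}{r}uv\Big)r\,dr, \tag{2}$$

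$$h_\pm[f]=\int_0^R\Big[f'^2+\Big(\frac{\ell_\pm^2}{r^2}-k^2\Big)f^2\Big]r\,dr .$$

By particle-hole symmetry it suffices to consider $j>0$. The Pauli matrices acting on $(u,v)$ are denoted by $\tau_{1,2,3}$.

We call the case $V=0$, $\gamma\equiv1/\xi$ the *London model*. Its MR line is $\mu=\mu_{\rm MR}\equiv1/(2M\xi^2)$. For $k_0=k_{\rm F}$, this reads $\mu_{\rm MR}=\Delta^2/4E_{\rm F}$.

### B. Angular momentum and unpaired fermions

The particle number requires a kinetic energy cutoff $E_{\rm c}$. The channel $j$ couples particles of angular momentum $a+j$ to holes of angular momentum $a-j$. Suppose that $d_j$ hole modes are retained, and that the truncated $H_j$ has $\nu_j$ negative eigenvalues.

The ground state fills the negative levels, so the occupation numbers satisfy $N_{a+j}+d_j-N_{a-j}=\nu_j$. Hence the deficit is

$$\delta L\equiv aN-L_z=\sum_{j>0}j\,n_j,\qquad n_j=N_{a-j}-N_{a+j}=d_j-\nu_j . \tag{3}$$

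This is the spectral asymmetry formula of Refs. [4,7,8]. The Majorana channel $j=0$ does not contribute.

The integers $n_j$ are independent of $E_{\rm c}$ once it is large enough, which we always assume. They have the following properties (Appendix A).

1. $n_j$ can change only when $H_j$ has a zero energy state (ZES).
2. If $H\le H'$ as quadratic forms, then $n(H)\le n(H')$.
3. $|n_j|$ is at most the total number of nonpositive eigenvalues of $h_+$ and $h_-$.
4. Imposing $u=v=0$ at one radius changes $n_j$ by at most one.

By properties 1 and 3, $n_j=0$ whenever the channel has no ZES at the given $\mu$ or at any lower one.

If a channel $j>0$ has a ZES, the ground state value of $\delta L$ is ambiguous. Statements about $\delta L$ refer to parameters where this does not happen. When we say that Eq. (1) is *exact*, we assert both that there is no such ZES and that all $n_j$ vanish.

### C. Zero energy equations

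Let a dot denote $d/dt$ with $t=\ln r$, and put

$$g=r\gamma,\qquad \omega=r^2(\gamma^2-k^2),\qquad p=\dot u+gv,\qquad q=\dot v+gu .$$

At zero energy the BdG equation becomes

$$\begin{aligned}\dot u&=p-gv,&\qquad \dot p&=(\ell_+^2+\omega)u-gq+2jgv,\\ \dot v&=q-gu,& \dot q&=(\ell_-^2+\omega)v-gp-2jgu .\end{aligned} \tag{4}$$

There are two independent solutions regular at the origin, and $p,q\to0$ there. For this pair we write $[f,h]=f_1h_2-f_2h_1$ and introduce the minors

$$X=[u,v],\quad Y=[p,v]+[u,q],\quad Z=[p,q],$$

$$S=[p,v]-[u,q],\quad T=[u,p]+[v,q].$$

We choose $X>0$ near the origin. **A ZES exists if and only if $X(R)=0$.** With $m=j^2+a^2+\omega$, Eq. (4) gives the closed system

$$\begin{aligned}&\dot X=Y,\qquad \dot Y=2mX+2Z,\qquad \dot Z=mY-2ajS+2jgT,\\ &\dot S=4ajX+2gT,\qquad \dot T=2g(S+2jX).\end{aligned} \tag{5}$$

The minors $[u,p]$ and $[v,q]$ have equal derivatives and vanish at the origin, so they coincide. The Plücker identity therefore reads

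$$4XZ=Y^2+T^2-S^2 . \tag{6}$$

### D. Sign of the deficit

**Result 1.** *For every profile, trap, $\mu$ and $R$, one has $a\,n_j\ge0$ in each channel $j>0$. Thus $(\kappa+1)\,\delta L\ge0$. For $\kappa=-1$, Eq. (1) is always exact.*

To see this, note that Eq. (4) gives $\frac{d}{dt}(vp-uq)=2j[g(u^2+v^2)+2auv]$. Any ZES with $j>0$ therefore satisfies

$$\int\big[g(u^2+v^2)+2auv\big]\,dt=0 . \tag{7}$$

For $a=0$, this forces the solution to vanish on an interval, and hence everywhere. There is then no ZES at any $\mu$, which proves the last statement.

For general $a$, write

$$H_j=H_j^0+\frac{2aj}{r^2}, \tag{8}$$

where $H_j^0$ is Eq. (2) with both $\ell_\pm^2$ replaced by $j^2+a^2$. For $H_j^0$, Eq. (7) holds without the term $2auv$, so $n(H_j^0)=0$. Property 2 now gives $a\,n_j\ge0$.

The same proof covers an induced $k_x-ik_y$ component with real amplitude $\Delta_{-1}(r)$. In that case the derivative terms in Eq. (2) contain $\Delta-\Delta_{-1}$, and the last term contains $\Delta+\Delta_{-1}$. Only the latter enters Eq. (7). Result 1 thus holds whenever $\Delta+\Delta_{-1}$ is nonnegative and not identically zero.

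## III. STRONG COUPLING REGIME

### A. Absence of level crossings

**Result 2.** *Suppose that $r\gamma(r)$ is nondecreasing and that*

$$k^2(r)\le\gamma^2(r)\qquad(0<r<R). \tag{9}$$

*Then Eq. (1) is exact for every $\kappa$. In the London model, it is exact for all $\kappa$ and $R$ when $\mu\le\mu_{\rm MR}$.*

The proof rests on a positivity property of Eq. (5). We define

$$c_1=Y-2|a|X,\qquad c_2=S+2jX,\qquad c_3=Z+(j^2-a^2)X,$$

$$c_4=jY-aS+gT,\qquad c_5=gc_2-aT .$$

Substitution into Eq. (5) gives

$$\begin{aligned}\dot X&=Y=c_1+2|a|X,\\ \dot T&=2gc_2,\\ \dot c_1&=-2|a|c_1+2c_3+2\omega X,\\ \dot c_2&=2gT+2jc_1+4j(|a|+a)X,\\ \dot c_3&=2jc_4+\omega Y,\\ \dot c_4&=2j(c_3+\omega X)+\dot gT+2gc_5,\\ \dot c_5&=\dot gc_2+2gc_4 .\end{aligned} \tag{10}$$

The hypotheses state that $g,\dot g,\omega\ge0$. All off-diagonal coefficients of this linear system are then nonnegative. Consequently, if the seven variables are nonnegative at one radius, they stay so at all larger radii, and $X$ is nondecreasing.

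To obtain the initial condition, we first place a rigid wall at a small radius $r_0$. There we may take $Z=1$ and $X=Y=S=T=0$. Then $c_3=1$ and the other six variables vanish, so all seven are nonnegative for $r\ge r_0$.

Next, fix $r_*<R$ so small that $h_\pm$ are coercive on the disk $r<r_*$. The pairing terms cancel in $\langle\tau_3\psi,H_j\psi\rangle=h_+[u]+h_-[v]$. Hence the boundary value problem on this disk is coercive.

Functions vanishing near the origin are dense in the energy space. By Céa's lemma, the solution with prescribed values at $r_*$ and an inner wall at $r_0$ converges to the regular solution as $r_0\to0$. By Eq. (4), the values of $p$ and $q$ at $r_*$ converge as well.

With the normalization $X(r_*)=1$, the seven variables of the regular solutions are therefore nonnegative at $r_*$. It follows that $X(R)\ge1$, so there is no ZES. Lowering $\mu$ preserves Eq. (9), and we conclude that $n_j=0$.

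### B. Vortices with a soft core

If $\Delta(0)=0$ and $\mu>V(0)$, Eq. (9) is violated inside the core. The conclusion nevertheless persists into the BCS phase.

**Result 3.** *Let $V\ge0$, and let $\gamma$ be nondecreasing and positive for $r>0$. Define $r_1$ by $r_1\gamma(r_1)=1$. Then Eq. (1) is exact for all $\kappa\ge0$ and all $R$ if*

$$2M\mu\,r_1^2\le\tfrac34 . \tag{11}$$

*For each $\kappa<0$, it is exact for $\mu\le\mu_*$, where $\mu_*>0$ is independent of $R$.*

The proof modifies Eq. (10) and is given in Appendix B. For $\gamma=\xi^{-1}\tanh(r/\xi)$, one has $r_1<1.2\,\xi$. Equation (11) then covers $k_\mu\xi\le0.72$, however large the positive winding number is.

### C. Zero energy states on the Moore-Read line

We introduce

$$\mathcal D_a=\partial_r+\frac{a+j\tau_3}{r}+\gamma\tau_1,\qquad \lambda^2=k^2-\gamma^2 .$$

Expanding the squares gives, for $\psi=(u,v)$,

$$\langle\mathcal D_a\psi,\tau_3\mathcal D_a\psi\rangle-\langle\psi,\lambda^2\tau_3\psi\rangle=H_j[\psi]+\ell_+u(R)^2+\ell_-v(R)^2 . \tag{12}$$

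This extends the factorization used by Wang and Hazzard [11] to a winding pair potential. The operator $\mathcal D_a$ is the radial form of the Jackiw-Rossi operator [12]. A different connection between that operator and $p$-wave pairing, through a nonrelativistic limit, was found in Ref. [13].

On the MR line of the unbounded London model, $\lambda=0$, and any finite energy solution of $\mathcal D_a\psi=0$ is a ZES. For $\kappa\le-1$, the Bessel recurrence relations give

$$\begin{pmatrix}u\\ v\end{pmatrix}=r^{|a|+1/2}\begin{pmatrix}K_{j+1/2}(r/\xi)\\ K_{j-1/2}(r/\xi)\end{pmatrix},\qquad j=-|a|,\dots,|a| . \tag{13}$$

These are $2|a|+1=|\kappa|$ regular, normalizable states. Only their number modulo two is topologically protected [9]. The states with $j\ne0$ mark the onset of the deficit, as we now show.

## IV. BEYOND THE MOORE-READ LINE

### A. Duality between positive and negative vortices

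No symmetry relates the vortices $\kappa$ and $-\kappa$, because the chirality of the pairs is fixed. Their deficits are nevertheless exactly related.

**Result 4.** *Consider the London model with $k_\mu\xi>1$. For each fixed $\kappa$ and coupling, the following hold for all sufficiently large $R$.*

*(i) If $\kappa\le-2$, then $n_j\le-1$ for all $0<j\le|a|$. Hence $\delta L\le-\frac12\lfloor\kappa^2/4\rfloor$.*

*(ii) If $\kappa\ge2$, then apart from a discrete set of values of $k_\mu\xi$,*

$$\delta L(-\kappa)=-\delta L(\kappa)-\frac12\Big\lfloor\frac{\kappa^2}{4}\Big\rfloor . \tag{14}$$

*(iii) For $\kappa=0,\pm1$, Eq. (1) is exact.*

Together with Result 2, part (i) gives a complete criterion for negative vortices: **for $\kappa\le-2$, Eq. (1) is exact in arbitrarily large disks if and only if $\mu\le\mu_{\rm MR}$.**

The proof uses a partner Hamiltonian, as in supersymmetric quantum mechanics, but with the indefinite metric $\tau_3$. The adjoint of $\mathcal D_a$ with respect to $r\,dr$ is

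$$\mathcal D_a^\dagger=-\tau_2\mathcal D_{1-a}\tau_2, \tag{15}$$

and $a\to1-a$ is precisely $\kappa\to-\kappa$. Since $\mathcal D_a$ carries the rigid wall condition, its adjoint carries no condition at $R$. We write $H^{\rm f}_j(a)$ for the form (12) without a wall condition, and $n_j^{\rm f}(a)$ for its index.

*Counting of levels.* Let $a\le1/2$, so that $\ell_-\ge0$, and let $\mathcal D^0$ be $\mathcal D_a$ at $\gamma=0$. Let $F=F_1\oplus F_2$ be the space spanned by the rigid wall Bessel modes below the cutoff, and put

$$G=G_1\oplus G_2=\mathcal D^0F\oplus\ker\mathcal D^{0\dagger}.$$

The Bessel modes are singular vectors of $\mathcal D^0$. Hence $\mathcal D^{0\dagger}G=F$, and $F$ and $G$ exhaust the domains of $\mathcal D_a$ and $\mathcal D_a^\dagger$. By elliptic regularity, the second domain consists of the finite energy functions with no wall condition.

The formal null vectors of $\mathcal D^{0\dagger}$ are $(r^{\ell_+-1},0)$ and $(0,r^{-\ell_--1})$. The first is normalizable exactly when $\ell_+\ge1$, and the second never is. Thus

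$$\dim G_1-\dim F_1=\epsilon_j,\qquad \dim G_2=\dim F_2,$$

where $\epsilon_j=1$ if $j+a\ge1$ and $\epsilon_j=0$ otherwise.

Let $D:F\to G$ be the truncation of $\mathcal D_a$, and consider the finite matrix

$$\begin{pmatrix}-\lambda^2\tau_3&D^\dagger\\ D&-\tau_3\end{pmatrix}.$$

Its two Schur complements are

$$A=D^\dagger\tau_3D-\lambda^2\tau_3,\qquad B=\lambda^{-2}D\tau_3D^\dagger-\tau_3 .$$

Counting its negative eigenvalues in both ways [14], we obtain

$$\nu(A)+\dim G_1=\nu(B)+\dim F_1 . \tag{16}$$

The truncation discards only $(1-P_G)\gamma\tau_1\psi$ from $\mathcal D_a\psi$, and $(1-P_F)\gamma\tau_1\phi$ from $\mathcal D_a^\dagger\phi$, where $P$ denotes orthogonal projection. Both tend to zero uniformly on sets of bounded energy, because such sets are precompact in $L^2$.

Therefore $A$ approximates $H_j(a)$, and by Eq. (15), $B$ approximates $-\lambda^{-2}\tau_2H_j^{\rm f}(1-a)\tau_2$. The maps $\tau_3\mathcal D_a$ and $\tau_3\mathcal D_a^\dagger$ identify the kernels of these two forms, so either both are nondegenerate or neither is.

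In the nondegenerate case, for large cutoff,

$$n_j(a)=\dim F_2-\nu(A),\qquad n_j^{\rm f}(1-a)=\nu(B)-\dim G_2 .$$

The second equality uses the fact that $\tau_2$ exchanges the two components. Equation (16) now yields

$$n_j(a)=\epsilon_j-n_j^{\rm f}(1-a). \tag{17}$$

*Contribution of the wall.* It remains to compare $n^{\rm f}_j$ with $n_j$ for a given winding number. On a regular solution of Eq. (4), the form (12) equals $up-vq+\ell_+u^2+\ell_-v^2$ evaluated at $R$. If $X(R)\neq0$, its matrix in the boundary values $(u,v)$ is

$$\Sigma=\frac{(S+2jX)+(Y+2aX)\tau_3+T\tau_1}{2X}.$$

These solutions are orthogonal, with respect to the form, to all functions vanishing at $R$. Hence $n_j^{\rm f}=n_j+1-\nu(\Sigma)$ when $\Sigma$ is invertible.

Suppose that the unbounded system has no normalizable ZES in this channel. Appendix C shows that, as $R\to\infty$,

$$\frac YX\simeq2\gamma R,\qquad \frac ZX\simeq(k^2+\gamma^2)R^2,\qquad \frac SX\simeq\frac{2k^2R^2}{j}. \tag{18}$$

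Using Eq. (6), we find

$$\operatorname{tr}\Sigma=\frac SX+2j>0,\qquad \det\Sigma=\frac{jS-aY-Z}{X}+j^2-a^2\simeq\lambda^2R^2>0 .$$

Thus $\Sigma$ is positive definite, and

$$n_j^{\rm f}=n_j+1 . \tag{19}$$

*Proof of (i).* The partner has $1-a>0$. By Eq. (8), $H_j^{\rm f}(1-a)$ is bounded below by $H_j^0$ with the same boundary term. The form $H^0_j$ has index zero and no ZES, even for $R=\infty$. Equations (6), (18) and (19) apply to it without change, so $n_j^{\rm f}(1-a)\ge1$.

Equation (17) then gives $n_j(a)\le-1$ for $j\le|a|$. The bound on $\delta L$ follows from Result 1 and

$$\sum_{0<j\le|a|}j=\tfrac12\lfloor\kappa^2/4\rfloor .$$

*Proof of (ii).* By Appendix C, only finitely many channels contribute, uniformly in $R$. The same Appendix shows that ZESs of the unbounded system occur in them only at a discrete set of couplings. Outside this set, Eqs. (17) and (19) give

$$n_j(a)+n_j(1-a)=\epsilon_j-1 . \tag{20}$$

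Multiplying by $j$ and summing proves Eq. (14).

*Proof of (iii).* For $\kappa=0$, the unbounded system is uniform and gapped, and Eq. (20) reads $2n_j=0$. For $\kappa=+1$, Appendix D excludes a ZES of the unbounded system for $j>0$. Equation (20) with $a=0$, together with Result 1, then gives $n_j=0$. In both cases $X(R)\neq0$ for large $R$, by Appendix C.

### B. Giant vortices

For large winding numbers the deficit can be evaluated at arbitrary coupling. We write $(x)_+=\max(x,0)$.

**Result 5.** *Let $\gamma$ and $k^2$ be fixed functions of $r/|a|$, with $r\gamma\to\infty$ as $r\to\infty$. As $|\kappa|\to\infty$,*

$$\delta L=\frac1{2a}\int_0^R(k^2-\gamma^2)_+\,(a^2-r^2\gamma^2)_+\,r\,dr+o(|\kappa|^3), \tag{21}$$

*uniformly in $R$. In the London model with $R\ge|a|\xi$ and $\mu>0$,*

$$L_z=\frac{\kappa+1}{2}N-\frac{\kappa^3}{64}\big[(k_\mu\xi)^2-1\big]_++o(|\kappa|^3). \tag{22}$$

Physically, the unpaired fermions fill the pockets that the Doppler shift pushes through zero energy [15]. We justify this picture by bracketing.

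Choose a constant $s_1$ such that $g\ge2|a|$ for $r\ge s_1|a|$. By Appendix C, only the channels $j\le C|a|$ contribute, with $C$ independent of $a$ and $R$. We insert rigid walls at $r=\delta|a|$ and $r=s_1|a|$, whenever these radii are smaller than $R$. By property 4, this changes $n_j$ by at most two.

The outer annulus has index zero, because Eq. (7) excludes a ZES there at every $\mu$. By property 3, the inner disk has index $O(\delta|a|+1)$.

We divide the remaining annulus into a fixed number of rings and remove the factor $r^{-1/2}$ from $\psi$. Given $\varepsilon>0$, a fine enough division puts the form on each ring between

$$H_{\rm const}\pm\varepsilon\int(|\psi'|^2+|\psi|^2)\,dr$$

for large $|a|$, where $H_{\rm const}$ has frozen coefficients. Replacing the walls of a ring by periodic conditions changes its index by at most one. The comparison forms are then diagonal in the radial momentum $p_r$.

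Put $Q=a/r$, $p_\theta=j/r$ and $P^2=p_r^2+p_\theta^2$. The eigenvalues of $H_{\rm const}$ are

$$2Qp_\theta\pm\sqrt{(P^2+Q^2-k^2)^2+4\gamma^2P^2}. \tag{23}$$

A mode contributes $\operatorname{sgn}a$ to $n_j$ if both eigenvalues have the same sign, and zero if their signs differ. Let $\Omega$ be the region where the signs agree and $p_\theta>0$.

We let $|a|\to\infty$, then $\varepsilon\to0$, and finally $\delta\to0$. Since the eigenvalues (23) vanish only on a set of measure zero, property 2 gives

$$n_j=\operatorname{sgn}a\int_\Omega\frac{dr\,dp_r}{2\pi}+o(|a|).$$

The error is uniform, because $j/|a|$ and $\min(R/|a|,s_1)$ range over bounded intervals on which the scaled integral is continuous. Summing over $j$, we obtain

$$\delta L=\frac{\operatorname{sgn}a}{2\pi}\int r^2dr\int_\Omega p_\theta\,d^2P+o(|a|^3). \tag{24}$$

With $b^2=Q^2-\gamma^2$, the region $\Omega$ is given by

$$4Q^2p_r^2<4b^2P^2-(P^2+b^2-\lambda^2)^2=4b^2\lambda^2-(P^2-b^2-\lambda^2)^2 .$$

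It is empty unless both $b^2>0$ and $\lambda^2>0$. In that case, integrating over the angle first gives

$$\int_\Omega p_\theta\,d^2P=\frac1{|Q|}\int P\sqrt{4b^2\lambda^2-(P^2-b^2-\lambda^2)^2}\;dP=\frac{\pi b^2\lambda^2}{|Q|}.$$

Substitution into Eq. (24) proves Eq. (21). For constant $\gamma$ and $k$, the leading term is $a^3(\lambda^2)_+/8\gamma^2$, which is Eq. (22).

Equation (22) shows that the MR line is also the best $\kappa$-independent threshold for positive vortices. At any $k_\mu\xi>1$, Eq. (1) fails for all sufficiently large $\kappa$ once $R\ge a\xi$.

### C. Weak coupling limit

Finally, we prove the distinction between singly and multiply quantized vortices that was observed numerically in Ref. [8]. The hypotheses include the hyperbolic tangent profile used there.

**Result 6.** *Let $V=0$, and let $\gamma(r)\to\gamma_\infty>0$ as $r\to\infty$.*

*(i) If $\gamma$ is concave and twice continuously differentiable, then for $\kappa=+1$ and every $\mu$, Eq. (1) is exact for sufficiently large $R$.*

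*(ii) For $|\kappa|\ge2$ and any fixed channel $j\ge|a|$, one has $|n_j|\ge\lfloor|\kappa|/2\rfloor$ if first $\mu$ and then $R$ are sufficiently large.*

The proof is given in Appendix D. By Result 1, different channels cannot cancel, so (ii) implies that Eq. (1) fails.

## V. CONCLUDING REMARKS

We have located the breakdown of $L_z=(\kappa+1)N/2$ inside the BCS phase. In the London model, the relation is exact for all winding numbers and radii if and only if $\mu\le\mu_{\rm MR}$. In a large system, every vortex with $\kappa\le-2$ has at least $\lfloor|\kappa|/2\rfloor$ unpaired fermions as soon as this line is crossed. Beyond it, Eq. (14) relates the two senses of circulation, and Eq. (22) gives the deficit of a giant vortex without a weak coupling approximation.

These results are compatible with the approximate relation of Ref. [2], because a deficit of a few units is barely visible in $L_z/N$ for $N=600$.

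The pair potential has been prescribed, as in Refs. [4,7,8], and the stability of the vortex has not been addressed. Each result applies to a self-consistent solution that satisfies its hypotheses, but only Result 1 includes the induced component. The sharp value $k_\mu\xi=1$ belongs to the London model, while for soft cores Result 3 gives a lower bound on the threshold. The position of the first crossing for a fixed $\kappa\ge2$ remains to be determined.

## APPENDIX A: CUTOFF INDEPENDENCE

The integer $n_j$ is a relative Morse index; see Ref. [16] for the general theory. In the energy inner product, $H_j$ is represented by $\tau_3+\mathcal C$ with $\mathcal C$ compact. For the term $\gamma uv/r$, compactness holds because at least one of $\ell_\pm$ is nonzero.

For a finite-dimensional space $F=F_1\oplus F_2$, put $n_F=\dim F_2-\nu(H|_F)$. As $F$ exhausts the energy space, $\tau_3+P_F\mathcal CP_F$ converges to $H$ in norm.

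Let $H$ be invertible, and let $F$ and $F'$ be late members of two exhausting sequences. The segment joining the two truncated operators then consists of invertible operators that preserve $F+F'$. Hence $n_F=n_{F'}$. The same argument gives stability under perturbations of small norm, and thus property 1. If an auxiliary form has a kernel, we define its index after an infinitesimal upward shift of the energy.

Properties 2–4 follow from the min-max principle on $F$:

- Increasing a form cannot increase $\nu$. Smooth functions vanishing near the origin provide a common core for the forms compared above.
- Restricting to $F_2$ bounds $\nu$ from below, and restricting to $F_1$ bounds it from above. This gives property 3.
- One constraint on each component lowers $\dim F_2$ by one, and lowers $\nu$ by zero, one or two.

For large $j$ at fixed $R$, both $h_\pm$ are positive, so $n_j=0$ at every cutoff. A single sufficiently large $E_{\rm c}$ therefore serves all channels.

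## APPENDIX B: POSITIVITY FOR A SOFT CORE

We prove Result 3. By Result 1 we may assume $a\ne0$. Under Eq. (11),

$$\omega\ge-\frac{3r^2}{4r_1^2}\quad(r\le r_1),\qquad \omega\ge\frac14\quad(r\ge r_1),\qquad \dot g\ge g .$$

*Channels $j\ge|a|+1$.* Put $\beta=|a|/j<1$ and redefine

$$c_3=Z,\qquad c_4=\beta jY-aS+gT .$$

Equation (10) then holds with $\omega$ replaced by $\omega+(j-|a|)^2\ge0$, and with three further changes:

- $\dot c_1$ gains the term $4a^2(\beta^{-1}-1)X$.
- The first term of $\dot c_4$ is multiplied by $\beta$.
- $\dot c_5$ gains the term $2(1-\beta)jgY$.

The off-diagonal coefficients remain nonnegative, so the proof in Sec. III A applies.

*Channels $j\le a$ with $a>0$.* Put $\sigma=\frac12\min(r^2/r_1^2,1)$ and

$$\tilde Y=Y+2\sigma X,\qquad \tilde Z=Z+\sigma Y+\sigma^2X,\qquad \tilde\omega=\omega+\dot\sigma-\sigma^2 .$$

The bounds above give $\tilde\omega\ge0$. We define the $c_i$ using $\tilde Y$ and $\tilde Z$, and take $S$ as a variable in place of $c_2=S+2jX$. Then

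$$\begin{aligned}\dot X&=c_1+2(a-\sigma)X,\qquad \dot S=4ajX+2gT,\qquad \dot T=2g(S+2jX),\\ \dot c_1&=-2ac_1+2c_3+(2\tilde\omega+4a\sigma)X,\\ \dot c_3&=2jc_4+\tilde\omega(c_1+2aX)+2\sigma c_3+4\sigma(a^2-j^2)X,\\ \dot c_4&=2j(c_3+\tilde\omega X)+\dot gT+2gc_5,\\ \dot c_5&=\dot gS+2gc_4+2j(\dot g-2\sigma g)X .\end{aligned}$$

All off-diagonal coefficients are again nonnegative. This proves the statement for $\kappa\ge0$.

*Channels $j\le|a|$ with $a<0$.* Result 2 covers $\mu\le0$. At $\mu=0$ we have $\omega>0$. The source terms in Eq. (10) then make all seven variables strictly positive at $r_1$.

There are finitely many such channels, so by continuity this remains true for $0\le\mu\le\mu_*$, with some $\mu_*>0$ obeying Eq. (11). Since $\omega\ge0$ beyond $r_1$, Eq. (10) gives $X(R)>0$ for $R\ge r_1$. For $R<r_1$, both $h_\pm$ are positive, because $k_\mu R$ is below the first zero of $J_0$. Hence there is no ZES for any $R$.

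## APPENDIX C: LARGE ANGULAR MOMENTA AND LARGE DISTANCES

*Large $j$.* Let $a\ne0$ and $g\ge2|a|$ for $r\ge r_2$. Suppose that $j>|a|$ and

$$(j-|a|)^2\ge2+\max_{r\le3r_2}\big(k^2r^2+g^2+|\dot g|\big). \tag{C1}$$

For a nonzero regular solution, $\rho=u^2+v^2$ obeys

$$\tfrac12\ddot\rho=\dot u^2+\dot v^2+\ell_+^2u^2+\ell_-^2v^2-k^2r^2\rho-2g(u\dot v+v\dot u)-2\dot guv\ \ge\ 2\rho$$

for $r\le3r_2$. Since $\rho$ and $\dot\rho$ vanish at the origin, $\dot\rho\ge2\rho$ in this range. This excludes a ZES for $R\le3r_2$.

For $R>3r_2$, the left side of Eq. (7) is at least

$$\int(g-|a|)\rho\,dt\ge|a|\big(\ln3-\tfrac12\big)\rho(r_2)>0 .$$

Thus there is no ZES for any $R$, nor in the unbounded system. Lowering $\mu$ preserves Eq. (C1), so $n_j=0$.

*Large $r$.* Let $V=0$, $\mu>0$ and $\gamma\to\gamma_\infty>0$. We introduce

$$x=krX,\qquad y=Y+X,\qquad z=\frac{Z+Y/2+X/4}{kr},\qquad W_\pm=S\pm T .$$

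With $w=\gamma^2-k^2+(j^2+a^2-\frac14)/r^2$, Eq. (5) becomes

$$\begin{aligned}x'&=ky,\qquad y'=\frac{2w}{k}x+2kz,\\ z'&=\frac wky+\frac j{kr}\Big[\Big(\gamma-\frac ar\Big)W_+-\Big(\gamma+\frac ar\Big)W_-\Big],\\ W_\pm'&=\pm2\gamma W_\pm+\frac{4j}{kr}\Big(\frac ar\pm\gamma\Big)x .\end{aligned} \tag{C2}$$

For $H_j^0$ the terms $a/r$ are absent, which does not affect what follows.

At infinity, the radial equation has exponents $\pm\gamma_\infty\pm(\gamma_\infty^2-k^2)^{1/2}$, two in each open half-plane. A linear system whose matrix tends to such a limit has an exponential dichotomy, and its projections tend to those of the limit [17]. Hence any plane of solutions containing no decaying solution approaches the growing eigenspace, locally uniformly in parameters.

Suppose that the unbounded system has no ZES. The minors then align with the eigenvector of exponent $2\gamma_\infty$, so that $(x,y,z,W_-)/W_+\to0$.

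By Eq. (C2), the vector $r(x,y,z)/W_+$ obeys a linear equation whose source tends to $(0,0,j\gamma_\infty/k)$. Its limiting matrix has eigenvalues $-2\gamma_\infty$ and $-2\gamma_\infty\pm2(\gamma_\infty^2-k^2)^{1/2}$, all with negative real part. The vector therefore converges to the stationary solution,

$$\frac{r\,(x,y,z)}{W_+}\to\frac j{4k}\Big(1,\ \frac{2\gamma_\infty}{k},\ 1+\frac{\gamma_\infty^2}{k^2}\Big). \tag{C3}$$

This proves Eq. (18). It also shows that $X(R)$ is nonzero, with the sign of $W_+$, for large $R$.

*Exceptional couplings.* If the unbounded system does have a ZES, the minors grow with an exponent strictly smaller than $2\gamma_\infty$. In the London model with $0<\mu<\mu_{\rm MR}$, Eq. (10) shows that $c_2+T$ grows at least as $e^{2r/\xi}$. There is thus no ZES in this range.

For $\mu>0$, the bulk gap makes $H_j$ on the plane an analytic Fredholm family in $\mu$. By the analytic Fredholm theorem, it has a kernel only at a discrete set of $\mu$. On bounded intervals of $\mu$, Eq. (C1) leaves finitely many channels, so the union of these sets is also discrete.

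## APPENDIX D: SINGLY AND MULTIPLY QUANTIZED VORTICES

### 1. The vortex $\kappa=+1$

We first show that the unbounded system with concave $\gamma$ has no ZES for $j\ge1$. Let $\mathcal U$ be the unitary Fourier multiplier $(k_x+ik_y)/(k_x-ik_y)$. It commutes with $\nabla^2$. For a test function $f(r)e^{ij\theta}$, it maps $f_-=f'+jf/r$ to $f_+=f'-jf/r$.

The pairing operator in Eq. (2) is

$$\Pi=-2\gamma\Big(\partial_r-\frac{j-1}{r}\Big)+\frac\eta r,\qquad \eta=\gamma-r\gamma'\ge0 .$$

Using $f_-'-(j-1)f_-/r=f_+'+(j+1)f_+/r$ and integrating by parts, we find

$$\begin{aligned}-\langle f_+,\Pi f_-\rangle&=2j\int\Big(\gamma f_+^2-\frac\eta r f_+f\Big)dr\\ &=2j\int\Big\{\gamma f_+^2+\Big[\Big(j-\frac12\Big)\frac{\eta}{r^2}-\frac{\gamma''}2\Big]f^2\Big\}dr\ \ge\ 2j\int\gamma f_+^2\,dr .\end{aligned}$$

By density, this inequality holds for all finite energy pairs $f_+=\mathcal Uf_-$.

We test the equation for a ZES against $(\mathcal Uv,\mathcal U^\dagger u)$. The kinetic terms cancel, leaving

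$$\langle\mathcal Uv,\Pi v\rangle+\langle u,\Pi\,\mathcal U^\dagger u\rangle=0 .$$

The inequality then forces $u=v=0$.

For $\mu>0$, we now interpolate linearly between $\gamma(r)$ and the constant $\gamma_\infty$. All intermediate profiles are concave, and Eq. (C1) leaves finitely many channels. By Eq. (C3) and compactness, $X(R)\ne0$ along the whole path for large $R$. Hence $n_j$ equals its London value, which is zero by Results 2 and 4. For $\mu\le0$, Result 2 applies directly. This proves Result 6(i).

### 2. The vortices $|\kappa|\ge2$

We allow $j$ and $a$ to be real, with $j\ge|a|$. As a function of the energy $E$, $X(R)$ is the characteristic determinant of a self-adjoint problem. Its zeros therefore have the multiplicities of the eigenvalues.

It follows that $(-1)^{n(H_j-E)}\operatorname{sgn}X(R;E)$ is independent of $E$, and hence locally constant in $\mu$. It equals one for $\mu\to-\infty$, so

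$$(-1)^{n_j}=\operatorname{sgn}X(R). \tag{D1}$$

Let $a$ be half an odd integer. In the variable $kr$, the pairing strength is $\gamma/k$. As $k\to\infty$, the regular solutions on $kr\le\Lambda$ thus tend to $(J_{j+a},0)$ and $(0,J_{j-a})$. For large $\Lambda$, the Bessel asymptotics give $W_\pm\simeq(2/\pi)\sin\pi a$ and $x,y,z=O(1)$ at $r=\Lambda/k$.

We compare Eq. (C2) with the system obtained by setting $w=-k^2$ and dropping the terms proportional to $j/kr$. This simpler system conserves $x^2+y^2/2+z^2$ and has $W_\pm'=\pm2\gamma W_\pm$. The two coefficient matrices differ by at most $C(1+r^{-2})/k$. The integral of this bound from $\Lambda/k$ to a fixed radius $r_3$ is at most $C(1/\Lambda+r_3/k)$.

Choosing $r_3$, then $\Lambda$, and then $k$ large, Gronwall's inequality gives

$$W_+\sin\pi a>\big(x^2+y^2/2+z^2+W_-^2\big)^{1/2}$$

at $r_3$. The inequality persists for $r>r_3$, where $\gamma\ge\gamma_\infty/2$ and the perturbation is $O(1/k)$.

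Equation (C2) then shows that $W_+$ grows with the exponent $2\gamma_\infty$, so the unbounded system has no ZES. Equations (C3) and (D1) give

$$(-1)^{n_j}=\sin\pi a$$

for large $R$.

Finally, for $|a|\le j$,

$$\frac{\partial H_j}{\partial a}=\frac2{r^2}\operatorname{diag}(j+a,\;j-a)\ge0 .$$

Thus $n_j$ is nondecreasing in $a$, vanishes at $a=0$, and alternates in parity at successive half-odd values. It follows that $n_j\ge0,1,2,\dots$ at $a=\frac12,\frac32,\frac52,\dots$, and that $n_j\le-1,-2,\dots$ at $a=-\frac12,-\frac32,\dots$. Monotonicity extends these bounds to integer $a$, which proves Result 6(ii).
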